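\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}
\def\M{\mathcal M}\def\D{\mathcal D}\def\I{\mathcal I}
\def\p{\mathfrak p}\def\dif{\mathfrak D}
\DeclareMathOperator{\nrd}{nrd}\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\mass}{mass}

\begin{document}
\title{Even Unimodular Lattices beyond the\\ Conway--Thompson Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A family of even unimodular lattices of rank $2$ over a cyclotomic ring is
studied. Comparing the mass of the family with the mass of its members that
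have short vectors, we show that in infinitely many dimensions $n$ there is an
even unimodular lattice of packing density at least
$\frac1{11}\,n\log\log n\cdot2^{-n}$. The theorem of Conway and Thompson gives a
constant multiple of $2^{-n}$. A density of order at least $n2^{-n}$ is also
obtained in dimension $n=4(p-1)$ for every large prime $p$.
\end{abstract}

\section{Introduction}

Let $L$ be a lattice of full rank in a euclidean space of dimension $n$, and
let $L^*$ consist of the vectors whose inner products with all of $L$ are
integers. The lattice is \emph{unimodular}, or \emph{self-dual}, if $L=L^*$. It
is \emph{even} if $\langle x,x\rangle\in2\Z$ for all $x\in L$. Its
\emph{minimum} $\mu(L)$ is the least value of $\langle x,x\rangle$ for
$0\ne x\in L$. A unimodular lattice has covolume $1$, so its \emph{packing
density} is
\begin{equation}\label{density}
 \Delta(L)=2^{-n}\,\frac{(\pi\mu(L))^{n/2}}{(n/2)!}.
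\end{equation}
Even unimodular lattices exist exactly when $8\mid n$; see \cite{CS}.
Throughout, $\varphi$ is Euler's function and $\log$ is the natural logarithm.

By the Minkowski--Hlawka theorem, every dimension has a lattice of density at
least $2^{-n}$. Conway and Thompson deduced from Siegel's mass formula that
unimodular lattices reach this bound up to a constant factor, and the same
holds for even ones when $8\mid n$; see \cite[Chapter II, \S9]{MH} and
\cite{CS}.

For unrestricted lattices the bound has since grown by unbounded factors.
Rogers \cite{Ro} gained a factor of order $n$. Venkatesh \cite{Ve} gained
$n\log\log n$ in infinitely many dimensions by imposing cyclotomic symmetry;
see also \cite{Ga,GV}. Klartag \cite{Kl} gained a factor of order $n^2$.
Venkatesh's gain has been carried over to symplectic lattices \cite{Au,Mo}.
All these arguments deform a lattice continuously, or average over a family
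whose members need not be integral. They say nothing about the finitely many
unimodular lattices of a given dimension.

It is therefore natural to ask whether unimodular lattices can exceed $2^{-n}$
by an unbounded factor. We know of no earlier result to this effect.
Unimodular lattices with a prescribed automorphism, and their masses, were
studied by Bayer-Fluckiger \cite{BF}. Lattices arising from trace forms on
algebras are treated in \cite{BM}. For codes, a gain of order $n$ over the
Gilbert--Varshamov bound was obtained from double circulant codes by Gaborit and
Z\'emor \cite{GZ}, and recently for linear and quantum codes by Yuan and Zhu
\cite{YZ}.

We answer the question affirmatively. Call an integer $m$ \emph{admissible} if
it is even, is squarefree, and has at least three prime factors.

\begin{theorem}\label{main}
Let $m$ be a sufficiently large admissible integer, and let $n=2\varphi(m)$.

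{\rm(1)} There is an even unimodular lattice $L$ of dimension $n$ with
\[
 \Delta(L)\ge\frac m9\,e^{-28\varphi(m)/m}\,2^{-n}\ge\frac{e^{-14}}9\,n\,2^{-n}.
\]
This applies in particular to $n=4(p-1)$ for every large prime $p$.

{\rm(2)} If $m$ is the product of all the primes up to some bound, then this
lattice satisfies
\[
 \Delta(L)\ge\tfrac1{11}\,n\log\log n\cdot2^{-n}.
\]
\end{theorem}

The proof transfers to lattices the count by which Lin and Fan \cite{LF} showed
that self-dual $2$-quasi-abelian codes are asymptotically good. They take the
modules $\{(u,ub)\}$ with $b\bar b=-1$ and count them one simple component at a
time. They then count those that contain a given word, and sum over the short
words. The ring is chosen so that its nontrivial simple components are large.

We follow the same steps, with the primes of a cyclotomic field in place of
the simple components. The facts that short vectors come in full orbits, and
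that products of the first primes make the orbits largest, are used as in
\cite{GZ,Ve}. The averaging formula is classical and goes back to Eichler
\cite{Ei}. What is new is its evaluation at the packing radius, uniformly in
the degree of the field and with a loss of at most a constant factor.

Section \ref{fields} contains three estimates for cyclotomic fields. Section
\ref{lattices} defines the lattices of dicyclic type and shows that they are
even and unimodular. In Section \ref{count} we find their total mass, bound
the mass of those with small minimum, and prove Theorem \ref{main}.

\section{Cyclotomic fields}\label{fields}

For the rest of the paper $m$ is admissible, so $m\ge30$. Limits are taken as
$m\to\infty$ through admissible values. Let $\zeta$ be a primitive $m$th root
of unity, and set
\[
 K=\Q(\zeta),\quad F=\Q(\zeta+\bar\zeta),\quad
 d=[F:\Q]=\tfrac12\varphi(m),\quad w=2d,\quad n=4d .
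\]
Write $O_K$ and $O$ for the rings of integers of $K$ and $F$. Write $N$ and
$\Tr$ for the norm and trace from $F$ to $\Q$. The $d$ real embeddings of $F$
are denoted by $\sigma$, and $\beta\gg0$ means that $\sigma\beta>0$ for all
$\sigma$.

Let $\dif$ be the different of $F$, and let $D_F=N\dif$ be the discriminant.
The discriminant of $K$ is divisible by $D_F^2$ and divides $m^{2d}$. Hence
\begin{equation}\label{disc}
 D_F\le m^d .
\end{equation}
Finally, put $\theta=e^{28\varphi(m)/m}$. Since $m$ is even, $\theta\le e^{14}$.

\begin{lemma}\label{divisors}
Let $\mathfrak n$ be a nonzero ideal of $O$ with $N\mathfrak n\le m^d$. Then
$\sum_{\mathfrak c\mid\mathfrak n}(N\mathfrak c)^{-1}\le\theta$.
\end{lemma}

\begin{proof}
The sum is at most
\[
 \prod_{\p\mid\mathfrak n}(1-1/N\p)^{-1}
 \le\exp\Big(2\sum_{\p\mid\mathfrak n}1/N\p\Big).
\]
So it suffices to prove that $\sum_{\p\mid\mathfrak n}1/N\p\le14\varphi(m)/m$.

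Let $p$ be a rational prime and $m'=m/\gcd(m,p)$. The quotient of
${\rm Gal}(F/\Q)$ by the inertia group at $p$ is $(\Z/m')^\times/\{\pm1\}$, and
the Frobenius element is the class of $p$. Let $f$ be its order. There are at
most $\varphi(m')/f$ primes above $p$. Each has norm
$p^f\equiv\pm1\pmod{m'}$, so $p^f\ge m'-1$.

\emph{Case 1: $p\nmid m$.} These primes have norm at least $m-1$. At most
$d\log m/\log(m-1)\le\varphi(m)$ of them divide $\mathfrak n$. Together they
contribute at most $2\varphi(m)/m$.

\emph{Case 2: $p\mid m$.} Here $\varphi(m')/m'\le2\varphi(m)/m$. So the primes
above $p$ contribute at most
\[
 \frac{\varphi(m')}{f(m'-1)}\le\frac4f\cdot\frac{\varphi(m)}m .
\]
Moreover $p^{2f}\ge p(m'-1)\ge m/2$, which gives $1/f\le2\log p/\log(m/2)$. The
sum of $1/f$ over all $p\mid m$ is thus at most $2\log m/\log(m/2)\le3$. This
case contributes at most $12\varphi(m)/m$.
\end{proof}

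For $R\ge1$, let $M(R)$ be the number of $\lambda\in O$ with
$|\sigma\lambda|\le R$ for all $\sigma$.

\begin{lemma}\label{sparse}
For each fixed $R$ we have $\log M(R)=o(d)$.
\end{lemma}

\begin{proof}
For an algebraic number $\lambda$, let $\|\lambda\|^2$ be the mean of the
squared absolute values of its conjugates. A nonzero algebraic integer has
$\|\lambda\|\ge1$, by the inequality of the arithmetic and geometric means.

Let $p$ be the largest prime factor of $m$. As $m$ is squarefree, $p\to\infty$.
Let $K'$ be the field of $(m/p)$th roots of unity, of degree $d'=2d/(p-1)$. Let
$\eta$ be a primitive $p$th root of unity. Every $\lambda\in O_K$ can be
written as $\sum_{a=0}^{p-1}\lambda_a\eta^a$ with $\lambda_a\in O_{K'}$. For
complex numbers $z_0,\dots,z_{p-1}$,
\[
 \sum_{s=1}^{p-1}\Big|\sum_az_a\eta^{as}\Big|^2
 =p\sum_a|z_a|^2-\Big|\sum_az_a\Big|^2=\sum_{a<b}|z_a-z_b|^2 .
\]
Averaging over the embeddings of $K'$ gives an identity of Cassels \cite{Ca}:
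\[
 (p-1)\|\lambda\|^2=\sum_{a<b}\|\lambda_a-\lambda_b\|^2 .
\]
If $\|\lambda\|\le R$, then some index $b$ has
$\sum_a\|\lambda_a-\lambda_b\|^2\le2R^2$. Since $\sum_a\eta^a=0$, we may subtract
$\lambda_b$ from all the coefficients. Hence $\lambda$ is a sum of at most
$2R^2$ terms $\nu\eta^a$, with $\nu\in O_{K'}$ and $\|\nu\|\le\sqrt2R$.

The lattice $O_{K'}$ has rank $d'$ and minimum distance $1$ for the euclidean
norm $\|\cdot\|$. Comparing volumes, there are at most
$(2\sqrt2R+1)^{d'}\le(4R)^{d'}$ choices of $\nu$. Therefore
\[
 \frac{\log M(R)}d\le\frac{2R^2(\log p+d'\log4R)}d
 \le\frac{4R^2(\log p+\log4R)}{p-1}\longrightarrow0. \qedhere
\]
\end{proof}

For $t\in\R$ and $\lambda\in O$, set
\[
 P_t(\lambda)=\prod_\sigma\Big(1+\frac{(t+\sigma\lambda)^2}{e^2}\Big).
\]

\begin{lemma}\label{dual sum}
If $m$ is sufficiently large, then for every $t\in\R$ the series
$\sum_{\lambda\in O}P_t(\lambda)^{-1}$ converges, and
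\[
 \sum_{\lambda\in O\setminus\Z}P_t(\lambda)^{-1}\le(15/16)^{d/16}.
\]
\end{lemma}

\begin{proof}
Partition $\R^d$ into the cubes $Rl+[-R/2,R/2)^d$ with $l\in\Z^d$. Each cube
contains at most $M(R)$ of the points $(t+\sigma\lambda)_\sigma$. In the cube
with index $l$ we have $|t+\sigma\lambda|\ge R|l_\sigma|/2$. Thus
\[
 \sum_{\lambda\in O}P_t(\lambda)^{-3/4}
 \le M(R)\Big(1+2\sum_{l\ge1}\Big(\frac{2e}{Rl}\Big)^{3/2}\Big)^d
 \le M(R)\,(1+70R^{-3/2})^d .
\]
Fix $R$ with $1+70R^{-3/2}\le(16/15)^{1/32}$. By Lemma \ref{sparse}, for large
$m$,
\begin{equation}\label{three quarters}
 \sum_{\lambda\in O}P_t(\lambda)^{-3/4}\le(16/15)^{d/16}.
\end{equation}
Since $P_t\ge1$, this proves convergence.

Now let $\lambda\notin\Z$. As $F/\Q$ is Galois, $\lambda$ has a conjugate
$\lambda'\in O$ with $\nu=\lambda-\lambda'\ne0$. The product defining $P_t$ is
symmetric in the embeddings, so $P_t(\lambda')=P_t(\lambda)$. We use the
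inequality $(1+u^2)(1+v^2)\ge1+(u-v)^2/2$, and then the convexity of
$s\mapsto\log(1+e^s)$, to get
\[
 P_t(\lambda)^2\ge\prod_\sigma\Big(1+\frac{(\sigma\nu)^2}{2e^2}\Big)
 \ge\Big(1+\frac{|N\nu|^{2/d}}{2e^2}\Big)^d\ge(16/15)^d .
\]
So $P_t(\lambda)^{-1/4}\le(15/16)^{d/8}$. Multiplying this bound by
\eqref{three quarters} proves the lemma.
\end{proof}

\section{Lattices of dicyclic type}\label{lattices}

Let $B=K\oplus Kj$ be the quaternion algebra over $F$ in which $j^2=-1$ and
$ju=\bar uj$ for $u\in K$. Its conjugation, reduced trace and reduced norm are
\[
 \overline{u+vj}=\bar u-vj,\qquad \trd(u+vj)=u+\bar u,\qquad
 \nrd(u+vj)=u\bar u+v\bar v .
\]
We have $\nrd x\gg0$ for $x\ne0$, so $B$ is a totally definite division
algebra. The form
\begin{equation}\label{form}
 \langle x,y\rangle=\Tr\trd(x\bar y),\qquad \langle x,x\rangle=2\Tr\nrd x,
\end{equation}
makes $B\otimes_\Q\R$ a euclidean space of dimension $n$. Set
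\[
 \M=O_K\oplus O_Kj,\qquad \Gamma=\{\zeta^a,\ \zeta^aj: 0\le a<m\},\qquad
 B^1=\{x\in B:\nrd x=1\}.
\]
Then $\M$ is an order, and $\Gamma\subset\M\cap B^1$ is the dicyclic group of
order $2m$. A subscript $\p$ denotes completion at a finite prime of $F$. For
the standard facts on orders we refer to \cite{Vi,Vo}.

\begin{lemma}\label{order}
The $O$-bilinear form $\trd(x\bar y)$ on $\M$ has unit determinant.
Consequently $\M$ is maximal, and $\M_\p\cong M_2(O_\p)$ for every $\p$.
\end{lemma}

\begin{proof}
In the basis $1,\zeta,j,\zeta j$, the Gram matrix consists of two diagonal
blocks
\[
 \begin{pmatrix}2&\zeta+\bar\zeta\\ \zeta+\bar\zeta&2\end{pmatrix}.
\]
Its determinant is $(\zeta-\bar\zeta)^4$. The order $m/2$ of $\zeta^2$ is not a
prime power, so $1-\zeta^2$ is a unit. An order of unit discriminant is
maximal, and its algebra splits at every finite prime. All maximal orders of
$M_2(F_\p)$ are conjugate to $M_2(O_\p)$.
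\end{proof}

By a \emph{left ideal} we mean a full $O$-lattice $I\subset B$ with
$\M I\subseteq I$. It is determined by its completions, which have the form
$I_\p=\M_\p\alpha_\p$. The elements $\alpha_\p\in B_\p^\times$ may be prescribed
freely, provided almost all of them lie in $\M_\p^\times$. The norm $\nrd I$ is
the fractional ideal of $O$ generated at each $\p$ by $\nrd\alpha_\p$.

\begin{example}
Let $q$ be a positive integer and $b\in O_K$. The $O_K$-module
\[
 \{u+vj: u,v\in O_K,\ v\equiv ub\pmod q\}
\]
is the lift of the code $\{(u,ub)\}$ over $O_K/qO_K$. Since
$j(u+vj)=-\bar v+\bar uj$, it is a left ideal exactly when
$b\bar b\equiv-1\pmod q$. This is the self-duality condition in \cite{LF}.
\end{example}

\begin{definition}
A \emph{lattice of dicyclic type} is a left ideal $I$ with $\nrd I=\dif^{-1}$,
equipped with the form \eqref{form}. The set of these lattices is denoted by
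$\I$.
\end{definition}

The set $\I$ is nonempty, because the determinant of $\alpha_\p$ can be chosen
at will.

\begin{lemma}\label{unimodular}
Let $I\in\I$.

{\rm(1)} $I$ is an even unimodular lattice of dimension $n$.

{\rm(2)} Left multiplication by $\Gamma$ preserves $I$ and the reduced norm,
and acts freely on $I\setminus\{0\}$.
\end{lemma}

\begin{proof}
(1). For $x,y\in B_\p$ we have
$\trd(x\alpha_\p\,\overline{y\alpha_\p})=\nrd(\alpha_\p)\trd(x\bar y)$. Applying
Lemma \ref{order} at each prime gives
\[
 I=\{x\in B:\trd(x\bar y)\in\dif^{-1}\text{ for all }y\in I\}.
\]
As $I$ is an $O$-module, the definition of the different shows that the right
side is $I^*$. For $x\in I$ we have $\nrd x\in\dif^{-1}$, so
$\langle x,x\rangle=2\Tr\nrd x$ is even.

(2). This holds because $\Gamma\subset\M\cap B^1$ and $B$ is a division algebra.
\end{proof}

\section{Lattices of dicyclic type with large minimum}\label{count}

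The group $B^1$ acts on $\I$ by right multiplication, and this action is
isometric. Let $\D$ be the set of orbits. The stabilizer $W(I)$ of $I$ acts
freely on the minimal vectors of $I$, so it is finite. For
$\mathcal E\subseteq\D$ and a positive integer $k$, define
\[
 \mass(\mathcal E)=\sum_{[I]\in\mathcal E}\frac1{|W(I)|},\qquad
 \D^{\le k}=\{[I]\in\D:\mu(I)\le2k\}.
\]

\subsection{Counting $\D$}

\begin{theorem}\label{mass}
The set $\D$ is finite, and
$\mass(\D)=(2\pi)^{-2d}D_F^{3/2}\zeta_F(2)$, where $\zeta_F$ is the Dedekind
zeta function of $F$.
\end{theorem}

\begin{proof}
We use Eichler's mass formula for the norm-one group. It is equivalent to the
fact that this group has Tamagawa number $1$; see \cite[Chapters III and V]{Vi}
or \cite[Chapters 26 and 29]{Vo}. The statement is as follows. Let $B$ be a
totally definite quaternion algebra over a totally real field $F$ of degree
$d$, split at every finite prime. Let $\widehat B^1$ be its group of finite
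adeles of norm one, and let $U=\prod_\p(\M'_\p)^1$ for a maximal order $\M'$.
Then $U\backslash\widehat B^1/B^1$ is finite, and
\begin{equation}\label{eichler}
 \sum_{g\in U\backslash\widehat B^1/B^1}\frac1{|B^1\cap g^{-1}Ug|}
 =\frac{|\zeta_F(-1)|}{2^d}=\frac{D_F^{3/2}\zeta_F(2)}{(2\pi)^{2d}} .
\end{equation}

Let $I,I'\in\I$ have local generators $\alpha_\p,\alpha'_\p$. The quotient of
their reduced norms is a unit, and $\det:GL_2(O_\p)\to O_\p^\times$ is onto.
So we may arrange that $\nrd\alpha_\p=\nrd\alpha'_\p$ for all $\p$. Then
$I'=Ig$ with $g=(\alpha_\p^{-1}\alpha'_\p)_\p\in\widehat B^1$.

Thus $\widehat B^1$ acts transitively on $\I$. The stabilizer of $I$ is the
group $U$ of the maximal order with completions $\alpha_\p^{-1}\M_\p\alpha_\p$.
It follows that $\D=U\backslash\widehat B^1/B^1$ and $W(Ig)=B^1\cap g^{-1}Ug$,
so \eqref{eichler} applies.
\end{proof}

\subsection{Estimating $\D^{\le k}$}

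We first count the lattices through a given vector.

\begin{lemma}\label{containing}
Let $0\ne x\in B$, and suppose that $\beta=\nrd x$ lies in $\dif^{-1}$. Then $x$
belongs to exactly $\sum_{\mathfrak c\mid\beta\dif}N\mathfrak c$ members of $\I$.
\end{lemma}

\begin{proof}
The map $I\mapsto J=Ix^{-1}$ identifies these members with the left ideals
$J\supseteq\M$ of norm $(\beta\dif)^{-1}$. We count them one prime at a time.

Let $\p^a$ be the exact power of $\p$ in $\beta\dif$, and identify $\M_\p$ with
$M_2(O_\p)$. A left ideal $J_\p$ consists of the matrices whose rows lie in a
lattice $\Lambda\subset F_\p^2$. The conditions on $J_\p$ say that $\Lambda$
contains $O_\p^2$ with index $(N\p)^a$. By duality and the Hermite normal form,
there are $1+N\p+\dots+(N\p)^a$ such lattices. The product over $\p$ is the
stated number.
\end{proof}

For $I\in\I$, let $r(I,\beta)$ be the number of $x\in I$ with $\nrd x=\beta$.

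\begin{corollary}\label{average}
If $\beta\in\dif^{-1}$, $\beta\gg0$ and $\Tr\beta\le d$, then
\[
 \sum_{[I]\in\D}\frac{r(I,\beta)}{|W(I)|}\le\theta D_F\,N\beta .
\]
\end{corollary}

\begin{proof}
The left side is the number of $B^1$-orbits of pairs $(I,x)$ with $x\in I\in\I$
and $\nrd x=\beta$. The group $B^1$ acts simply transitively on the elements of
norm $\beta$, if there are any. By Lemma \ref{containing}, the number of orbits
is therefore at most
\[
 \sum_{\mathfrak c\mid\beta\dif}N\mathfrak c
 =D_F\,N\beta\sum_{\mathfrak c\mid\beta\dif}(N\mathfrak c)^{-1}.
\]
Since $N\beta\le(\Tr\beta/d)^d\le1$, inequality \eqref{disc} gives
$N(\beta\dif)\le m^d$. Now apply Lemma \ref{divisors}.
\end{proof}

It remains to sum over $\beta$. The trace of an element of $\dif^{-1}$ is an
integer. For $k\ge1$, put
\[
 b_k=\frac{(2\pi)^{2d}}{\sqrt{D_F}}
 \sum_{\substack{\beta\in\dif^{-1},\ \beta\gg0\\ \Tr\beta=k}}N\beta,
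 \qquad c_k=\frac{(2\pi)^wk^{w-1}}{(w-1)!}.
\]

\begin{lemma}\label{poisson}
If $m$ is sufficiently large, then for all $k\ge1$,
\[
 |b_k-c_k|\le e^{2\pi ek-w}\,(15/16)^{d/16}.
\]
\end{lemma}

\begin{proof}
Fix $t\in\R$, and consider on $\R^d$ the function
\[
 f(u)=\prod_\sigma\max(u_\sigma,0)\,e^{-2\pi(e-it)u_\sigma}.
\]
It is continuous and decays exponentially. Its Fourier transform is
\[
 \int f(u)\,e^{2\pi i\,u\cdot\xi}\,du
 =(2\pi)^{-2d}\prod_\sigma\big(e-i(t+\xi_\sigma)\big)^{-2}.
\]
The lattice $\dif^{-1}\subset\R^d$ has covolume $D_F^{-1/2}$ and dual $O$. By
Lemma \ref{dual sum}, the transform is absolutely summable on $O$. Poisson
summation therefore gives
\begin{equation}\label{sum b}
 \sum_{k\ge1}b_k\,e^{-2\pi ek}e^{2\pi ikt}
 =\sum_{\lambda\in O}\prod_\sigma\big(e-i(t+\sigma\lambda)\big)^{-2}.
\end{equation}
Poisson summation on $\Z$, applied to $\max(u,0)^{w-1}e^{-2\pi(e-it)u}$, gives
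\begin{equation}\label{sum c}
 \sum_{k\ge1}c_k\,e^{-2\pi ek}e^{2\pi ikt}
 =\sum_{\lambda\in\Z}\big(e-i(t+\lambda)\big)^{-w}.
\end{equation}
Since $w=2d$, the right side of \eqref{sum c} is the part of \eqref{sum b} with
$\lambda\in\Z$. Each remaining term has absolute value
$e^{-w}P_t(\lambda)^{-1}$. By Lemma \ref{dual sum}, the difference of the two
series is at most $e^{-w}(15/16)^{d/16}$ in absolute value, for every $t$. The
same bound then holds for its $k$th Fourier coefficient, which is
$(b_k-c_k)e^{-2\pi ek}$.
\end{proof}

Write $S(k)=c_1+\dots+c_k$.

\begin{theorem}\label{ratio}
If $m$ is sufficiently large and $1\le k\le d$, then
\[
 \frac{\mass(\D^{\le k})}{\mass(\D)}
 \le\frac\theta{2m}\Big(S(k)+k\,e^{2\pi ek-w}(15/16)^{d/16}\Big).
\]
\end{theorem}

\begin{proof}
If $[I]\in\D^{\le k}$, then $I$ has at least $2m$ nonzero vectors $x$ with
$\Tr\nrd x\le k$, by Lemma \ref{unimodular}(2). Sum Corollary \ref{average} over
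all $\beta\gg0$ in $\dif^{-1}$ with $\Tr\beta\le k$. This gives
\[
 2m\,\mass(\D^{\le k})\le\theta D_F\sum_\beta N\beta
 =\theta\,(2\pi)^{-2d}D_F^{3/2}\,(b_1+\dots+b_k).
\]
By Theorem \ref{mass} and the bound $\zeta_F(2)\ge1$, the right side is at most
$\theta\mass(\D)(b_1+\dots+b_k)$. Lemma \ref{poisson} finishes the proof.
\end{proof}

\subsection{Packing density}

\begin{theorem}\label{dense}
For every sufficiently large admissible $m$, some $I\in\I$ satisfies
\[
 \Delta(I)\ge\frac m{9\theta}\,2^{-n}.
\]
\end{theorem}

\begin{proof}
Set $T=1.95\,m/\theta$ and $\kappa=w/(2\pi e)$. Then $T\to\infty$. Also
$T\le2w^2$, because $m\le\varphi(m)^2$. Let $k_0$ be the least positive integer
with $S(k_0)\ge T$.

We first locate $k_0$. Note that $17<2\pi e<17.1$. For large $m$ and
$2\le k\le\kappa+\log w+1$, we have $c_{k-1}/c_k\le e^{-(w-1)/k}\le e^{-17}$.
Hence
\begin{equation}\label{geometric}
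 S(k)\le\frac{c_k}{1-e^{-17}}\qquad(1\le k\le\kappa+\log w+1).
\end{equation}
Regard $c_k$ as an increasing function of a real variable $k$. Stirling's
formula gives $c_\kappa\sim e\sqrt{2\pi/w}$, and so
\[
 c_\kappa\to0,\qquad
 c_{\kappa+\log w}=c_\kappa\Big(1+\frac{2\pi e\log w}w\Big)^{w-1}
 =w^{2\pi e-1/2+o(1)}>T .
\]
Together with \eqref{geometric}, this shows that
\[
 \kappa<k_0\le\kappa+\log w+1\le d
\]
for large $m$.

Apply Theorem \ref{ratio} with $k=k_0-1$. We have $S(k)<T$ and
$e^{2\pi ek-w}\le w^{2\pi e}$. Therefore
\[
 \frac{\mass(\D^{\le k_0-1})}{\mass(\D)}
 \le0.975+\frac\theta{2m}\,d\,w^{2\pi e}(15/16)^{d/16}<1
\]
for large $m$. So some $I\in\I$ has $\mu(I)>2(k_0-1)$. Since $I$ is even,
$\mu(I)\ge2k_0$. By \eqref{density} and \eqref{geometric},
\[
 2^n\Delta(I)\ge\frac{(2\pi k_0)^w}{w!}=\frac{k_0}w\,c_{k_0}
 \ge\frac{(1-e^{-17})\,T}{2\pi e}\ge\frac m{9\theta}. \qedhere
\]
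\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1). Take the lattice of Theorem \ref{dense}. It is even and unimodular by
Lemma \ref{unimodular}. The second inequality follows from
$m\ge2\varphi(m)=n$. The choice $m=6p$ gives $n=4(p-1)$.

(2). Let $m$ be the product of the primes up to $x$, and let $\gamma$ be
Euler's constant. Mertens' theorem gives $m/\varphi(m)\sim e^\gamma\log x$.
Chebyshev's estimates give $\log x\sim\log\log m\sim\log\log n$. Hence
$\theta\to1$, and
\[
 \frac m{9\theta}\sim\frac{e^\gamma}{18}\,n\log\log n .
\]
Finally, $e^\gamma/18>0.098>1/11$.
\end{proof}

\section{Conclusion}

For each admissible $m$ we considered even unimodular lattices of dimension
$n=2\varphi(m)$ on which the dicyclic group of order $2m$ acts freely. Eichler's
formula gives their total mass, and a local count bounds the mass of those
with a short vector. Comparing the two shows that unimodular lattices exceed
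the Conway--Thompson bound by a factor of order at least $n$ in all large
dimensions of this form, and by a factor of order $n\log\log n$ infinitely
often. In terms of the minimum, \eqref{density} turns the latter bound into
\[
 \mu(L)\ge\frac{n+3\log n+2\log\log\log n}{2\pi e}-O(1),
\]
whereas Conway and Thompson give $(n+\log n)/(2\pi e)-O(1)$.

The argument does not cover every dimension divisible by $8$. Nor does it reach
the factor $n^2$ that Klartag obtained for unrestricted lattices.

\end{document}
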